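\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, latexsym, amsthm, amssymb}
\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}

\newcommand{\vol}{\mathop{\rm Vol}\nolimits}
\newcommand{\MV}{\mathop{\rm MV}\nolimits}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\fib{{\textstyle\int}}

\begin{document}

\begin{center}
{\Large \textbf{Elimination, mixed fiber polytopes\\ and rational curves.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Eliminating $k$ variables from $k+1$ Laurent polynomial equations leaves one
equation in the remaining variables. Esterov and Khovanskii \cite{EK} found
its Newton polytope. For a nondegenerate system it is characterized by an
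identity between mixed volumes, and it is the mixed fiber polytope of the
Newton polytopes of the system, up to a shift and the factor $(k+1)!$. For a
degenerate system it can only be smaller. We derive all of this from a count
of rational functions of one variable with prescribed poles. Neither the
Kouchnirenko--Bernstein formula nor the existence of mixed fiber polytopes
is assumed; both come out of the proof.

The theorem is stated below. Section \ref{sconvex} reduces it to a numerical
inequality, Section \ref{scount} proves the inequality, and Section
\ref{sinfty} treats the case of equality. Section \ref{sother} passes from
coordinate projections to arbitrary epimorphisms, and from integer polytopes
to convex bodies.

\noindent\textbf{The composite polynomial.} Let $T=\C\setminus 0$, let
$n=k+m$ with $m\geqslant 1$, and let $\pi:T^n\to T^m$ be an epimorphism.
Until Section \ref{sother} we write points of $T^n$ as
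$z=(x,y)\in T^k\times T^m$ and take $\pi(x,y)=y$.

\begin{defin}
Suppose that the common zero set $Z\subset T^n$ of Laurent polynomials
$f_0,\ldots,f_k$ is empty or has dimension $m-1$. Their \textit{composite
polynomial} $g$ is an equation of the divisor $\pi_*[f_0=\ldots=f_k=0]$, the
direct image of the intersection cycle. Its Newton polytope, defined up to a
shift, is denoted by $A$.
\end{defin}

For a convex body $\Delta$, let $h_\Delta(w)=\max_{s\in\Delta}w\cdot s$ be
its support function, and let $\Delta^w$ be the face where this maximum is
attained. If $f$ has Newton polytope $\Delta$, then $f^w$ is the sum of the
terms of $f$ with exponents in $\Delta^w$.

\begin{defin}
A system $f_0,\ldots,f_k$ with Newton polytopes $\Delta_0,\ldots,\Delta_k$
is \textit{nondegenerate} if the set
$Z^w=\{f_0^w=\ldots=f_k^w=0\}\subset T^n$ is empty whenever
$\dim(\Delta_0+\ldots+\Delta_k)^w\leqslant k$.
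\end{defin}

There are finitely many conditions here, and each concerns $k+1$ equations
in essentially at most $k$ variables. Hence a generic system with given
Newton polytopes is nondegenerate. By Lemma \ref{ldim}, every nondegenerate
system has a composite polynomial.

\noindent\textbf{Fiber bodies.} Write points of $\R^n$ as
$(a,b)\in\R^k\times\R^m$, put $p(a,b)=a$, and identify $\R^m$ with $\ker p$.
A convex body $\Delta\subset\R^n$ has fibers
$\Delta_a=\{b\,|\,(a,b)\in\Delta\}$. Its \textit{fiber body}
$\fib\Delta\subset\R^m$ (see \cite{BS}) is given by
$$h_{\int\Delta}(\gamma)=\int_{p(\Delta)}h_{\Delta_a}(\gamma)\,da.$$
Below, $I$ runs over the non-empty subsets of $\{0,\ldots,k\}$. We put
$\varepsilon_I=(-1)^{k+1-|I|}$ and $u_I=\sum_{i\in I}u_i$. Every symmetric
multi-additive function $P$ satisfies
\begin{equation}\label{polar}
(k+1)!\,P(u_0,\ldots,u_k)=\sum_I\varepsilon_I\,P(u_I,\ldots,u_I).
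\end{equation}
The \textit{mixed fiber body} is the symmetric Minkowski-multilinear
operation that sends $(\Delta,\ldots,\Delta)$ to $\fib\Delta$. If it exists,
then by (\ref{polar}) its value at $\Delta_0,\ldots,\Delta_k$, dilated by
$(k+1)!$, has the support function
$$H=\sum_I\varepsilon_I\,h_{\int\Delta_I}.$$
We work with $H$ directly. It is continuous and positively homogeneous, but
we do not know in advance that it is convex.

\noindent\textbf{The Newton polytope of the composite polynomial.} Mixed
volumes are normalized by $\MV(B,\ldots,B)=\vol B$.

\begin{theor}[\cite{EK}, Theorems 1.7 and 2.12]\label{main}
Let $\Delta_0,\ldots,\Delta_k\subset\R^n$ be integer polytopes.
\newline 1) $H$ is the support function of a polytope $M$. For every
nondegenerate system with Newton polytopes $\Delta_0,\ldots,\Delta_k$, the
polytope $A$ is a shift of $M$.
\newline 2) For every system that has a composite polynomial and whose Newton
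polytopes lie in $\Delta_0,\ldots,\Delta_k$, a shift of $A$ lies in $M$.
\newline 3) For all convex bodies $B_1,\ldots,B_{m-1}\subset\R^m$,
$$m!\MV(M,B_1,\ldots,B_{m-1})=
n!\MV(\Delta_0,\ldots,\Delta_k,B_1,\ldots,B_{m-1}).$$
\end{theor}

The exact form of Theorem 1.7 of \cite{EK} is Corollary \ref{cepi} below.
For $m=1$, the length of $A$ is the number of roots of the system, and we
obtain the Kouchnirenko--Bernstein formula \cite{B}.

\noindent\textbf{Earlier proofs and sources of the method.} The proof in
\cite{EK} takes the case $m=1$ as known. The mixed volume identity for $A$
follows from it in two paragraphs, and it is not this deduction that we
shorten. To find $A$ itself, that proof goes on to show that mixed volumes
with simplices detect inclusion, to compute mixed volumes of fiber bodies by
approximation, and to construct mixed fiber polytopes (first obtained by
McMullen \cite{McM}) from virtual polytopes and their faces and moments.
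Sturmfels and Tevelev \cite{ST} and Esterov \cite{E25} obtain the generic
case from tropical elimination theory. The argument below gives the whole
theorem for about the cost of one proof of the case $m=1$. It uses no toric
or tropical geometry.

Its ingredients have the following origins. Counting roots by Hilbert's
theorem is the method of Khovanskii \cite{Kh}. The closest earlier work is
that of Philippon and Sombra \cite{PS}, where $H(\gamma)$ appears as a mixed
integral. The root count in Section \ref{scount} is a case of their estimate,
which they prove through the structure theory of toric varieties over a
curve; see \cite{Mo} for other approaches and \cite{DS} for an application
to Newton polygons of rational curves. Petersen and S\"u\ss{} \cite{PeS}
split sections on such varieties by weight, in the language of divisorial
fans. Testing a support function on covectors with zero sum is the idea of
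\cite[Lemma 2.4]{EK} and \cite[Theorem 2.14]{E25}, and rational test curves
occur in \cite[Section 4]{EK}. The saving here comes from describing sections
by their growth. The fibers $\Delta_a$ then appear by linear programming
duality, with no need to know the structure of the compactification.

\noindent\textbf{Standard facts.} We use linear programming duality,
Minkowski's basic properties of mixed volumes \cite[Section 5.1]{S}, and the
fact that proper direct image of cycles commutes with pull-back along a
morphism of smooth varieties \cite[Theorem 6.2, Proposition 6.6]{F}. We also
use the theorems of B\'ezout and Hilbert in the following form. Let
$L,L_0,\ldots,L_k$ be line bundles generated by global sections on an
irreducible projective variety $X$ of dimension $k+1$. The intersection
number $(L_0\cdots L_k)$ is symmetric and multi-additive, and:

(B) For any sections of $L_0,\ldots,L_k$, the number of their isolated common
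zeros in a smooth open set $U\subset X$, with multiplicities, is at most
$(L_0\cdots L_k)$. Equality holds if all their common zeros are isolated and
lie in $U$ \cite[Section 12.2]{F}.

(H) $(L\cdots L)=(k+1)!\lim_{N\to\infty}\dim H^0(X,L^{\otimes N})/N^{k+1}$
\cite[Corollary 1.4.41]{L}.

\section{Covectors with zero sum.}\label{sconvex}

Every face $\Gamma$ of $\Delta_0+\ldots+\Delta_k$ of dimension greater than
$k$ is parallel to a non-zero vector in $\R^m$; choose one and call it
$e_\Gamma$. We call a covector $\gamma$ on $\R^m$ \textit{generic} if
$\gamma\cdot e_\Gamma\ne 0$ for all these faces. In this case a covector
$(\delta,\lambda\gamma)$ on $\R^n$ with $\lambda\ne 0$ can be constant only
on faces of dimension at most $k$.

\begin{theor}\label{key}
Let $\gamma_1,\ldots,\gamma_r\in\Z^m$ have zero sum. For a system as in
Theorem \ref{main}.2,
$$\sum_j h_A(\gamma_j)\leqslant\sum_j H(\gamma_j).$$
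Equality holds if the system is as in Theorem \ref{main}.1 and all $\gamma_j$
are generic.
\end{theor}

This is proved in the next two sections. Put $\varphi=H-h_A$.

\textsc{Proof of Theorem \ref{main}.} 1) Take any nondegenerate system with
the given Newton polytopes. The equality
$\varphi(\gamma_1)+\varphi(\gamma_2)+\varphi(\gamma_3)=0$ holds for generic
integer triples with zero sum. By homogeneity and continuity, it holds for
all real triples with zero sum. So $\varphi$ is odd and additive, hence
linear, and $H$ is the support function of a shift of $A$.

2) By Part 1, $M$ is given by finitely many inequalities
$\gamma_j\cdot b\leqslant H(\gamma_j)$ with $\gamma_j\in\Z^m$. The inclusion
$A+v\subset M$ means that $\gamma_j\cdot v\leqslant\varphi(\gamma_j)$ for all
$j$. If there is no such $v$, Farkas' lemma gives $\lambda_j\geqslant 0$ with
$\sum\lambda_j\gamma_j=0$ and $\sum\lambda_j\varphi(\gamma_j)<0$. As the
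$\gamma_j$ are integer, the $\lambda_j$ can be chosen integer. This
contradicts Theorem \ref{key} for the covectors $\lambda_j\gamma_j$.

3) By polarization we may assume that all $B_i$ equal $B$. For a convex body
$\Delta\subset\R^n$ and $\lambda>0$, Fubini's theorem gives
$$\vol_n(\lambda\Delta+B)=
\lambda^k\int_{p(\Delta)}\vol_m(\lambda\Delta_a+B)\,da.$$
Recall that $\MV(K,B,\ldots,B)$ is the integral of $h_K$ against a measure on
the sphere that depends only on $B$. Comparing the coefficients of
$\lambda^{k+1}$, we therefore get
$$\frac{n!}{(k+1)!}\MV(\underbrace{\Delta,\ldots,\Delta}_{k+1},B,\ldots,B)
=m!\MV(\fib\Delta,B,\ldots,B).$$
Put $\Delta=\Delta_I$, sum with the signs $\varepsilon_I$, and apply
(\ref{polar}). $\Box$

\section{Counting roots over a rational curve.}\label{scount}

For a number $t$ and an integer vector $\gamma$, let $t^\gamma$ be the point
whose coordinates are the corresponding powers of $t$. Choose a generic point
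$c\in T^m$ and consider the curve
$$y(t)=c\prod_{j=1}^r(t-j)^{-\gamma_j}\in T^m,\qquad
t\in C=\PP^1\setminus\{1,\ldots,r\}.$$
It is defined at $t=\infty$, because $\sum\gamma_j=0$. The monomial $y(t)^b$
has a pole of order $\gamma_j\cdot b$ at $t=j$, where a pole of negative order
means a zero. For generic $c$ the curve misses any given subvariety
$E\subset T^m$ of dimension at most $m-2$, since the bad values of $c$ are
parameterized by $E\times C$.

Let $U=T^k\times C$. We regard Laurent polynomials in $z$ as functions on $U$
by substituting $z=(x,y(t))$. Let $\nu$ be the number of common roots of
$f_0,\ldots,f_k$ in $U$, with multiplicities. The inequality of Theorem
\ref{key} comes from counting them in two ways.

\noindent\textbf{The count on the curve.}

\begin{lemma}\label{ldown}
The roots are isolated, and $\nu=\sum_j h_A(\gamma_j)$.
\end{lemma}

\textsc{Proof.} For generic $c$, the rational function $g(y(t))$ has a pole of
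order exactly $h_A(\gamma_j)$ at $t=j$. So it has $\sum_jh_A(\gamma_j)$ zeros
in $C$. Each component of $Z$ either has an image of dimension at most $m-2$,
or is generically finite over its image. Hence $Z\to T^m$ is finite over the
complement of a subvariety of dimension at most $m-2$, which the curve misses.
Over this complement direct image commutes with pull-back to $C$. Thus the
cycle of roots in $U$ is finite and projects to the divisor of $g(y(t))$ on
$C$. $\Box$

\noindent\textbf{The count above the curve.} For a polytope $\Delta$, put
$$\|z\|_\Delta=\max_{s\in\Delta}|z|^s=\exp h_\Delta(\log|z|),$$
so that $\|z\|_{\Delta+\Delta'}=\|z\|_\Delta\|z\|_{\Delta'}$. Let $V(\Delta)$
be the space of regular functions $F$ on $U$ for which $|F|/\|z\|_\Delta$ is
bounded. The next lemma is the main step.

\begin{lemma}\label{lgrowth}
For every polytope $\Delta\subset\R^n$,
$$\lim_{N\to\infty}\dim V(N\Delta)/N^{k+1}=\sum_jh_{\int\Delta}(\gamma_j).$$
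\end{lemma}

\textsc{Proof.} A regular function on $U$ is a finite sum
$F=\sum_aF_a(t)x^a$. Each term is a Fourier component of $F$ with respect to
the arguments of $x$, and $\|z\|_\Delta$ does not depend on these arguments.
So $F\in V(\Delta)$ if and only if every term is in $V(\Delta)$, that is,
$$|F_a(t)|\leqslant{\rm const}\cdot\inf_x\|(x,y(t))\|_\Delta/|x^a|.$$
With $\xi=\log|x|$ and $\eta=\log|y(t)|$, the logarithm of this infimum is
$$\inf_{\xi}\max_{(a',b)\in\Delta}\bigl(\xi\cdot(a'-a)+\eta\cdot b\bigr)
=\max_{b\in\Delta_a}\eta\cdot b$$
by linear programming duality, the maximum over the empty set being $-\infty$.
Thus the condition is that $F_a=0$ for $a\notin p(\Delta)$, and that
$|F_a(t)|\leqslant{\rm const}\cdot\|y(t)\|_{\Delta_a}$ for $a\in p(\Delta)$.

The last inequality says that the pole of $F_a$ at each point $t=j$ has order
at most $h_{\Delta_a}(\gamma_j)$. Such functions on $C$ form a space of
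dimension $\max(0,\,1+\sum_j\lfloor h_{\Delta_a}(\gamma_j)\rfloor)$. Since
$\sum\gamma_j=0$, the number $\sum_jh_{\Delta_a}(\gamma_j)$ is non-negative,
so it differs from this dimension by at most $r$. Replacing $\Delta$ by
$N\Delta$, we obtain
$$\dim V(N\Delta)=\sum_{a\in Np(\Delta)\cap\Z^k}\ \sum_j
N\,h_{\Delta_{a/N}}(\gamma_j)+O(N^k).$$
Divided by $N^{k+1}$, the main term is a Riemann sum for
$\sum_jh_{\int\Delta}(\gamma_j)$. $\Box$

\textsc{Proof of the inequality in Theorem \ref{key}.} For each $i$, the
monomials $z^s$, $s\in\Delta_i\cap\Z^n$, map $U$ to a projective space. Let
$X$ be any normal projective compactification of $U$ to which these maps
extend. For instance, embed $U$ in $(\PP^1)^{k+1}$ and normalize the closure
of the joint graph of the maps. Let $L_i$ be the pull-back of $\mathcal O(1)$
under the $i$-th map.

Over $U$ we identify sections of $L_i$ with functions, so that the homogeneous
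coordinates become the monomials $z^s$. These sections generate $L_i$. Hence
$f_i$ is a global section, and $|F|/\|z\|_{\Delta_i}$ extends to a continuous
metric on $L_i$. Put $L_I=\bigotimes_{i\in I}L_i$. Since $X$ is compact and
normal, a regular section over $U$ extends to $X$ if and only if its norm is
bounded. This means that $H^0(X,L_I^{\otimes N})=V(N\Delta_I)$. Now (B),
(\ref{polar}), (H) and Lemma \ref{lgrowth} give
\begin{equation}\label{chain}
\nu\leqslant(L_0\cdots L_k)
=\sum_I\varepsilon_I\lim_{N\to\infty}\frac{\dim V(N\Delta_I)}{N^{k+1}}
=\sum_jH(\gamma_j).
\end{equation}
It remains to apply Lemma \ref{ldown}. $\Box$

\section{Roots at infinity.}\label{sinfty}

Let the system be nondegenerate, with Newton polytopes
$\Delta_0,\ldots,\Delta_k$. A germ of a meromorphic arc in $T^n$ has the form
$z(\tau)=\tau^{-w}(z_0+o(1))$ as $\tau\to0$, with $w\in\Z^n$ and $z_0\in T^n$.
Along this arc,
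\begin{equation}\label{arc}
f_i(z(\tau))=\tau^{-h_{\Delta_i}(w)}\bigl(f_i^w(z_0)+o(1)\bigr),\qquad
\|z(\tau)\|_{\Delta_i}\asymp|\tau|^{-h_{\Delta_i}(w)}.
\end{equation}

\begin{lemma}\label{ldim}
$\dim Z^w\leqslant m-1$ for every $w$, including $w=0$.
\end{lemma}

\textsc{Proof.} Otherwise some $m$ coordinates are algebraically independent
on a component of $Z^w$. The statement does not involve $\pi$, so we may
assume that these are the coordinates $y$. Then $\pi(Z^w)$ contains a Zariski
neighborhood of some point $y_0$. Take a generic $\gamma\in\Z^m$. The function
$t$ takes infinitely many values on the variety
$\{(x,t)\,|\,(x,y_0t^\gamma)\in Z^w\}$, so it is non-constant on some
irreducible curve in this variety. A branch of that curve at a pole of $t$
gives an arc $\tau^{-w'}(z_0+o(1))$ in $Z^w$ with $w'=(\delta,\lambda\gamma)$,
$\lambda>0$. By (\ref{arc}) applied to $f_i^w$, all $(f_i^w)^{w'}$ vanish at
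$z_0$. But $((\Delta_0+\ldots+\Delta_k)^w)^{w'}$ is a face on which $w'$ is
constant, so its dimension is at most $k$. This contradicts nondegeneracy.
$\Box$

\textsc{Proof of the equality in Theorem \ref{key}.} If $w=(\delta,0)\ne0$ is
integer, then $Z^w$ is invariant under the one-parameter subgroup
$\{\tau^w\}\subset\ker\pi$, and Lemma \ref{ldim} gives
$\dim\pi(Z^w)\leqslant m-2$. There are finitely many such sets $\pi(Z^w)$, so
for generic $c$ the curve $y(t)$ misses all of them.

By (B), equality holds in (\ref{chain}) unless the sections $f_i$ have a
common zero $q\in X\setminus U$. Suppose that they do, and approach $q$ along
a branch $(x(\tau),t(\tau))$ of an algebraic curve in $U$. Its image in $T^n$
is an arc $\tau^{-w}(z_0+o(1))$ along which all $|f_i|/\|z\|_{\Delta_i}$ tend
to zero. By (\ref{arc}), $z_0\in Z^w$.

If $t(0)=j\in\{1,\ldots,r\}$, then $w=(\delta,\lambda\gamma_j)$ with
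$\lambda>0$. As $\gamma_j$ is generic, $Z^w$ is empty, a contradiction. If
$t(0)\in C$, then $w=(\delta,0)$, and $\delta\ne0$ because $q\notin U$. Then
$y(t(0))=\pi(z_0)$ lies in $\pi(Z^w)$, contrary to the choice of $c$. $\Box$

This completes the proof of Theorem \ref{main}.

\section{Other projections and other convex bodies.}\label{sother}

\noindent\textbf{Arbitrary epimorphisms.} For a homomorphism of tori $\pi$,
let $\pi^\times$ be the induced map of character lattices.

\begin{sledst}[\cite{EK}, Theorem 1.7]\label{cepi}
Let $\pi:T^n\to T^m$ be any epimorphism. Let $\Delta_0,\ldots,\Delta_k$ and
$A$ be the Newton polytopes of $f_0,\ldots,f_k$ and of their composite
polynomial. For all convex bodies $B_1,\ldots,B_{m-1}\subset\R^m$,
$$m!\MV(A,B_1,\ldots,B_{m-1})\leqslant
n!\MV(\Delta_0,\ldots,\Delta_k,\pi^\times B_1,\ldots,\pi^\times B_{m-1}),$$
with equality if the system is nondegenerate.
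\end{sledst}

\textsc{Proof.} In suitable monomial coordinates on $T^n$ we have
$\pi=\iota\circ\pi_0$, where $\pi_0(x,y)=y$ and $\iota:T^m\to T^m$ has a
finite kernel of order $d=|\det\iota^\times|$. Let $g_0$ and $A_0$ be the
composite polynomial for $\pi_0$ and its Newton polytope. Up to a monomial
factor, $g(\iota(y))=\prod_{\zeta\in\ker\iota}g_0(\zeta y)$. So
$\iota^\times A$ is a shift of $dA_0$, and
$$\MV(A,B_1,\ldots,B_{m-1})=
\MV(A_0,\iota^\times B_1,\ldots,\iota^\times B_{m-1}).$$
Apply Theorem \ref{main} to $A_0$ and use the monotonicity of mixed volumes.
$\Box$

\noindent\textbf{Existence of mixed fiber bodies.} The convexity of $H$ is
already known for integer polytopes. Its multilinearity follows from the
shadow construction of Esterov \cite{E08}, which we recall in the proof.

\begin{sledst}[\cite{McM}; \cite{EK}, Theorem 2.10]
The mixed fiber body of arbitrary convex bodies exists and has the support
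function $H/(k+1)!$. For polytopes it is a polytope.
\end{sledst}

\textsc{Proof.} Fix $\gamma$. For a body $\Delta$ on which
$\gamma\cdot b\geqslant0$, the shadow
$$S(\Delta)=\{(a,\theta\,\gamma\cdot b)\,|\,(a,b)\in\Delta,\
0\leqslant\theta\leqslant1\}\subset\R^{k+1}$$
is a convex body of volume $h_{\int\Delta}(\gamma)$, and it is continuous and
Minkowski-linear in $\Delta$. Given finitely many convex bodies $K_i$, choose
$v\in\R^m$ such that $\gamma\cdot b\geqslant0$ on all $K_i+v$. For
$\Delta=\sum\lambda_iK_i$ with $\lambda_i\geqslant0$,
$$h_{\int\Delta}(\gamma)=\vol_{k+1}\Bigl(\sum\lambda_iS(K_i+v)\Bigr)
-(\gamma\cdot v)\Bigl(\sum\lambda_i\Bigr)
\vol_k\Bigl(\sum\lambda_ip(K_i)\Bigr).$$
This is continuous in the bodies, and it is a homogeneous polynomial of degree
$k+1$ in the $\lambda_i$. By (\ref{polar}), its polarization is
$H(\gamma)/(k+1)!$, which is therefore continuous and multilinear in
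$\Delta_0,\ldots,\Delta_k$. By Theorem \ref{main}.1, $H$ is convex for integer
polytopes. By scaling and continuity, it is convex for all convex bodies. For
polytopes it is piecewise linear, because the fiber body of a polytope is a
polytope \cite{BS}. $\Box$

\end{document}
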